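# Discrete approximations of Kac–Moody groups: finite symmetries, other fields, and integral homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foley proved that a Kac–Moody group over $\overline{\mathbb F}_p$ has the mod $\ell$ homology of the classifying space of the corresponding topological group, for $\ell\ne p$. We extend this to the centralizers of all finite $p'$-subgroups and to fixed groups of finite-order automorphisms, including the Chevalley involution. We obtain a comparison over every algebraically closed field through degree 3, and through degree 4 for groups such as $E_n$. We also determine the integral homology over $\overline{\mathbb F}_p$. Finally, we show that $\ell$-local unstable Adams operations need not be unique, answering a question of Foley.

## 1. Results

Let $G$ be Tits's split minimal Kac–Moody functor for a generalized Cartan matrix $(a_{ij})_{i,j\in S}$. We use the root datum of [Ku], in which the simple roots, and the simple coroots, are linearly independent. Let $K\subset G(\mathbb C)$ be the unitary form with the Kac–Peterson topology. It is homotopy equivalent to the topological group $G(\mathbb C)$.

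Homology has coefficients in $\mathbb F_\ell$ unless indicated, and $X^\wedge_\ell$ is the Bousfield $\mathbb F_\ell$-homology localization. A map is *homologically $d$-connected* if it is a homology isomorphism below degree $d$ and onto in degree $d$.

### Previous results

Friedlander and Mislin [FM] proved that $BH(\overline{\mathbb F}_p)$ and $BH(\mathbb C)$ have the same mod $\ell$ homology for reductive $H$ and $\ell\neq p$. Foley [Fo, Theorem A] extended this to Kac–Moody groups: there is a map $BG(\overline{\mathbb F}_p)\to BK$ that is a mod $\ell$ homology isomorphism for every $\ell\ne p$. Related rank two results are in [AR2]. To my knowledge, Foley's is still the best result of this kind. The recent paper [Ki2] uses the same comparison.

For other algebraically closed fields, the statement for reductive groups is the Friedlander–Milnor conjecture. It is known for $GL_n$ in a range of degrees [Su, Mi, GKRW]. Foley [Fo, §4.1] observed that the conjecture implies its Kac–Moody analogue.

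Unstable Adams operations are unique for compact connected Lie groups [JMO] and for simply connected rank two Kac–Moody groups [AR1]. Foley [Fo, §4.2] asked whether his operations are unique in general.

### New results

Let a finite group $\pi$ act on $G$ by *standard automorphisms*. These are products of automorphisms of the based root datum and the Chevalley involution $\omega$. Then $\pi$ also acts on $K$, where $\omega$ acts as complex conjugation.

For a group $H$ with a $\pi$-action, let $Z^1(\pi,H)$ be the set of homomorphic sections $z$ of $H\rtimes\pi\to\pi$. Write $H^1(\pi,H)$ for its set of $H$-conjugacy classes, and $H^z$ for the centralizer of $z$ in $H$.

**Theorem 1.** *Let $k$ be an algebraically closed field in which $|\pi|$ and $\ell$ are invertible. There is a pointed bijection*
$$H^1(\pi,G(k))\cong H^1(\pi,K),\qquad [z]\mapsto[z'],$$
*independent of $\ell$, and there are maps $f_z\colon B(G(k)^z)\to (BK^{z'})^\wedge_\ell$ with the following properties.*

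*(a) If $k=\overline{\mathbb F}_p$, every $f_z$ is a homology isomorphism in all degrees.*

*(b) For every $k$, every $f_z$ is homologically 4-connected.*

*(c) Suppose that $\pi=1$, that $a_{ij}a_{ji}\notin\{2,3\}$ for all $i\ne j$, and that for each $i$ there is a $j$ with $a_{ij}a_{ji}=1$. Then $BG(k)\to BK^\wedge_\ell$ is homologically 5-connected for every $k$.*

Foley's theorem, at the prime $\ell$, is the case $\pi=1$ of (a). Here are three further cases.

* For the trivial action, (a) matches the conjugacy classes of homomorphisms from any finite $p'$-group to $G(\overline{\mathbb F}_p)$ and to $K$, together with the homology of their centralizers. These centralizers need not be Kac–Moody groups.
* For odd $p$, (a) gives $B(G(\overline{\mathbb F}_p)^\omega)^\wedge_\ell\simeq (BK^\omega)^\wedge_\ell$. The group $K^\omega$ is the "maximal compact subgroup" of the split real Kac–Moody group.
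* For $k=\mathbb C$ and $\pi=1$, the map is induced by the identity $G(\mathbb C)^\delta\to G(\mathbb C)$. So (c) proves Milnor's isomorphism statement through degree 4 for $E_n$, for every $n\geq 6$.

I do not prove the Friedlander–Milnor conjecture in all degrees. The proof does show that the conjecture over $k$ would make every $f_z$ a homology isomorphism.

**Theorem 2.** *There is an integral homology isomorphism*
$$BG(\overline{\mathbb F}_p)\longrightarrow \operatorname{hofib}(BK\to BK_{(p)}),$$
*where $BK_{(p)}$ is the localization at $p$. In particular, for $n\ge1$,*
$$H_n(G(\overline{\mathbb F}_p);\mathbb Z)\cong\bigoplus_{\ell\ne p}H_{n+1}(BK;\mathbb Q_\ell/\mathbb Z_\ell).$$

Composing with the map to $BK$ recovers Foley's theorem as he states it.

**Theorem 3.** *Let $\ell$ be odd, and take the $3\times3$ generalized Cartan matrix with all off-diagonal entries $-\ell$. There is a self-map $\Theta$ of $BK^\wedge_\ell$ that restricts, up to homotopy, to the standard map on the classifying space of the maximal torus, and is not injective on $H^7$.*

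Foley's $\ell$-local Adams operation $\psi^p$ is an equivalence, since it is induced by Frobenius. Hence $\psi^p\Theta$ is a second $p$th Adams operation, not homotopic to $\psi^p$.

## 2. Decomposing the discrete fixed groups

Write $T,N,W,U_\alpha,P_I^\pm,G_I$ for the standard torus, the monomial subgroup, the Weyl group, the real root groups, and the standard parabolic and Levi subgroups. Let $\mathcal S$ be the poset of subsets $I\subset S$ with $W_I$ finite. Let $\mathcal S^\pi$ be its subposet of $\pi$-stable sets. Here $\omega$ acts trivially on $S$ and $W$. For $I\in\mathcal S$, the group $G_I$ is split reductive.

Put $\mathcal Z(H)=Z^1(\pi,H)_{hH}$, the homotopy orbit space. If $H$ is discrete or a Lie group, the orbits are open, so $\mathcal Z(H)\simeq\coprod_{[z]}BH^z$.

**Proposition 4.** *Over any field in which $|\pi|\ell$ is invertible, the map*
$$\operatorname*{hocolim}_{I\in\mathcal S^\pi}\mathcal Z(G_I)\longrightarrow\mathcal Z(G)$$
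*is a homology isomorphism.*

For $\pi=1$ this is [Fo, Theorem B]. Foley's proof passes through the positive parabolic subgroups, which $\omega$ does not preserve. We use both halves of the twin building symmetrically.

### Standard facts

Let $\mathcal W$ and $\mathcal P_\pm$ be the posets of cosets $wW_I$ and $gP_I^\pm$, with $I\in\mathcal S$. Put
$$\Sigma=|\mathcal W|,\qquad \mathcal A=\mathcal W\times\mathcal W,\qquad\mathcal P=\mathcal P_+\times\mathcal P_-.$$
The groups $W\rtimes\pi$ and $G\rtimes\pi$ act on $\mathcal A$ and $\mathcal P$ respectively, with $\omega$ exchanging the factors. We regard $\mathcal A$ as an $N\rtimes\pi$-stable subposet of $\mathcal P$.

**(B1)** The spaces $\Sigma$ and $|\mathcal P_\pm|$ have complete CAT(0) metrics, invariant under diagram automorphisms [Da]. So a finite group of automorphisms of one of them, or of $|\mathcal P|$, has a contractible fixed set.

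**(B2)** The Birkhoff decomposition gives $P_I^+\backslash G/P_J^-=W_I\backslash W/W_J$ [AB]. So the $W$-orbits of simplices in the nerve of $\mathcal A$ correspond bijectively to the $G$-orbits of simplices in the nerve of $\mathcal P$.

**(B3)** For a finite parabolic subgroup $W'\le W$, put $L(W')=\langle T,U_\alpha:s_\alpha\in W'\rangle$. This group contains the preimage of $W'$ in $N$. For $a=(y,y')\in\mathcal A$, the stabilizer $W_a$ is finite parabolic. Let $\Psi_a$ be the set of real roots $\alpha$ such that $y$ lies in the closed half-space of $\alpha$, $y'$ lies in that of $-\alpha$, and they do not both lie on the wall. The stabilizer of $a$ in $G$ is
$$H_a=U_a\rtimes L(W_a),\qquad U_a=\langle U_\alpha:\alpha\in\Psi_a\rangle.$$
See [Ré, §6.3] or [CM, §3].

Choose chambers $c\in y$ and $c'\in y'$ at maximal distance. Every wall through $y$ or $y'$ separates them. So the roots containing $c$ but not $c'$ are those of $\Psi_a$ together with a positive system of $L(W_a)$. Their root groups generate an $N$-conjugate $V_a$ of some group
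$$U_w=\langle U_\alpha:\alpha>0,\ w^{-1}\alpha<0\rangle.$$
Ordering these roots by height gives $V_a$ and $U_a$ finite $T$-stable central series whose quotients are root groups. In particular, $U_a$ is nilpotent and uniquely $|\pi|\ell$-divisible.

**Lemma 5.** *If $\pi$ acts on a nilpotent, uniquely $|\pi|\ell$-divisible group $U$, then $\mathcal Z(U)$ is acyclic.*

*Proof.* If $U$ is abelian, then $H^i(\pi,U)=0$ for $i>0$. So $\mathcal Z(U)\simeq BU^\pi$, and $U^\pi$ is uniquely $\ell$-divisible. In general, the centre $C$ and the quotient $U/C$ are again uniquely $|\pi|\ell$-divisible. Since $H^2(\pi,C)=0$, every homotopy fibre of $\mathcal Z(U)\to\mathcal Z(U/C)$ is $\mathcal Z(C)$. Induct on the nilpotency class. ∎

### Proof of Proposition 4

For a $G\rtimes\pi$-space $X$, put
$$\mathcal B(X)=\Bigl(\coprod_{z\in Z^1(\pi,G)}X^z\Bigr)_{hG}.$$
This functor takes equivariant homotopy equivalences to equivalences, and it commutes with realization of simplicial sets. By (B1), $\mathcal B(|\mathcal P|)\to\mathcal B(*)=\mathcal Z(G)$ is an equivalence.

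Let $Y$ be a $W\rtimes\pi$-space whose $W$-stabilizers are finite parabolic. Imitating the Bruhat–Tits gluing construction, define $E(Y)=(G\times Y)/{\sim}$, where
$$(g,y)\sim(g',y')\iff y'=ny\ \text{ and }\ g^{-1}g'n\in L(W_y)\ \text{ for some }n\in N.$$
This is a $G\rtimes\pi$-space. Its $G$-orbits correspond to the $W$-orbits of $Y$, and $[1,y]$ has $G$-stabilizer $L(W_y)$.

Equivariant maps can only enlarge stabilizers, so $E$ is a functor. It commutes with realization, and $E(Y\times[0,1])=E(Y)\times[0,1]$. Hence it preserves equivariant homotopy equivalences. Consider
$$E(\Sigma)\xrightarrow{\ E(\mathrm{diag})\ }E(\Sigma\times\Sigma)\xrightarrow{\ \epsilon\ }|\mathcal P|,\qquad \epsilon[g,a]=ga.$$

Move the two coordinates of a point of $\Sigma\times\Sigma$ at equal speed to their geodesic midpoint. This is a deformation retraction onto the diagonal. It commutes with $W$, with diagram automorphisms, and with the exchange of factors. So the first map is a $G\rtimes\pi$-homotopy equivalence. Moreover $E(\Sigma)=\operatorname{hocolim}_{\mathcal S}G/G_I$, so
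$$\mathcal B(E(\Sigma))\simeq\operatorname*{hocolim}_{\mathcal S^\pi}\mathcal Z(G_I).$$

It remains to show that $\mathcal B(\epsilon)$ is a homology isomorphism. We check this in each simplicial degree. By (B2), $\epsilon$ is bijective on $G$-orbits of simplices. Only the $\pi$-stable orbits contribute to $\mathcal B$.

Represent such an orbit by a chain in $\mathcal A$ with least element $a$. Let $\tilde N$ be the stabilizer of the chain in $N\rtimes\pi$. The stabilizers in $G\rtimes\pi$ of the source and target simplices are
$$\tilde L=L(W_a)\tilde N,\qquad \tilde H=H_a\tilde N=U_a\rtimes\tilde L.$$
The last equality holds because $\tilde N$ permutes the root groups generating $U_a$.

The two contributions to $\mathcal B$ are therefore the groupoids of sections of $\tilde L\to\pi$ and $\tilde H\to\pi$, modulo conjugation by the kernels. The retraction $\tilde H\to\tilde L$ induces a left inverse to the map between them. The homotopy fibre of this left inverse over a section $z$ is $\mathcal Z(U_a)$, with $\pi$ acting through $z$. This is acyclic by Lemma 5. ∎

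## 3. Decomposing the topological fixed groups

For $I\in\mathcal S$, let $K_I=K\cap G_I(\mathbb C)$, a maximal compact subgroup of $G_I(\mathbb C)$. We have $K/K_I=G(\mathbb C)/P_I$, with the direct limit topology of the Schubert varieties [KP, Ku]. Here $P_I=P_I^+$.

For the trivial action, the next lemma follows from Kitchloo's work on the topological Tits building [Ki1]; see also [BrK]. We adapt his filtration argument.

**Lemma 6.** *For each $z\in Z^1(\pi,K)$, the space $\operatorname{hocolim}_{I\in\mathcal S^\pi}(K/K_I)^z$ is acyclic.*

*Proof.* The group $K\rtimes\pi$ acts on the positive building of $G(\mathbb C)$, with $\omega$ acting by complex conjugation. By (B1), $z$ fixes a coset $gK_J$ with $J\in\mathcal S^\pi$. After conjugating, we may assume $z\in Z^1(\pi,K_J)$.

Let $w$ range over the elements that are minimal in $W_Jw$, and let $D(w)$ be the right descent set. Then $K/K_I$ is the disjoint union of the strata
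$$C(w,I)=P_JwP_I/P_I,\qquad I\cap D(w)=\emptyset.$$
Let $F_n(I)$ be the union of the strata with $w$ of length at most $n$. It is a finite union of Schubert varieties, on which $z$ acts by real algebraic maps. So the pairs $(F_n(I)^z,F_{n-1}(I)^z)$ are compact and triangulable.

Naturally in $I\in\mathcal S^\pi$, we have
$$F_n(I)^z/F_{n-1}(I)^z=\bigvee_w Q_w(I),$$
where $w$ is $\pi$-fixed of length $n$. Here $Q_w(I)$ is the one-point compactification of $C(w,I)^z$ if $I\cap D(w)=\emptyset$, and is a point otherwise.

Fix $w$, and put
$$M=\{s\in S:wsw^{-1}\in W_J\},\qquad I_w=M\cup D(w).$$
Every element of $I_w$ is a right descent of the longest element of $W_Jw$. Descent sets are spherical, so $I_w\in\mathcal S^\pi$.

We claim that $Q_w(I\cap I_w)\to Q_w(I)$ is a homeomorphism. If $I$ meets $D(w)$, both sides are points. Otherwise, the group $P_J\cap wP_Iw^{-1}$ stabilizes the projection of the residue $P_J$ onto the residue $wP_I$. That projection is the residue of type $I\cap w^{-1}Jw$ through the chamber $w$ [AB, §5.3]. Hence
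$$P_J\cap wP_Iw^{-1}\subset wP_{I\cap M}w^{-1}.$$
So $C(w,I\cap M)\to C(w,I)$ is an equivariant bijection. The claim follows, since the spaces $Q_w$ are compact Hausdorff.

The functor $I\mapsto I\cap I_w$, from $\mathcal S^\pi$ to the poset of $\pi$-stable subsets of $I_w$, is a right adjoint. It is therefore homotopy cofinal, and the pointed homotopy colimit of $Q_w$ is $Q_w(I_w)$. This is a point if $w\ne1$. If $w=1$, then $I_w=J$ and it is $S^0$. The lemma follows by induction on $n$ and passage to the union. ∎

**Proposition 7.** *The inclusions $K_I\subset K$ induce a homology isomorphism*
$$\operatorname*{hocolim}_{I\in\mathcal S^\pi}\mathcal Z(K_I)\longrightarrow\coprod_{[z]\in H^1(\pi,K)}BK^z.$$

*Proof.* Fix $z$. Let $Z_I[z]\subset Z^1(\pi,K_I)$ be the set of sections that are $K$-conjugate to $z$, and put
$$Y_I=\{g\in K:g^{-1}zg\in Z^1(\pi,K_I)\}.$$
The map $Y_I\to(K/K_I)^z$ is a principal $K_I$-bundle. The set $Z_I[z]$ is a union of open $K_I$-orbits. Local sections of their orbit maps show that $Y_I\to Z_I[z]$ is a principal $K^z$-bundle. Thus there are equivalences, natural in $I$,
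$$Z_I[z]_{hK_I}\ \xleftarrow{\ \simeq\ }\ (Y_I)_{h(K^z\times K_I)}\ \xrightarrow{\ \simeq\ }\ ((K/K_I)^z)_{hK^z}.$$
By Lemma 6, the homotopy colimit of the right-hand side maps to $BK^z$ with acyclic fibre. Take the disjoint union over $[z]$. ∎

## 4. The comparison maps and Theorem 1(a)

Let $R$ be the ring of Witt vectors of $\overline{\mathbb F}_p$ if $\operatorname{char}k=p>0$, and let $R=\overline{\mathbb Q}$ otherwise. Fix $R\to k$ and an embedding $R\to\mathbb C$. If $k=\mathbb C$, take these to be equal.

Call an $R$-group scheme *good* if it is an extension of a finite constant group by a split reductive group.

**Lemma 8.** *Let $\pi$ act on a split reductive $R$-group $H$. The scheme $Z=Z^1(\pi,H)$ is a finite disjoint union of orbits $H/H^{z_j}$, with $z_j\in Z(R)$ and $H^{z_j}$ good.*

*Proof* (compare [DHKM, Appendix A]). We use two results.

* The scheme $Z$ is smooth, and so are its orbit maps [DHKM, Lemma A.1].
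* Call a smooth affine group *weakly reductive* if its identity component is reductive and its component group is finite étale of invertible order. The fixed group of a finite group of invertible order, acting on a weakly reductive group, is weakly reductive [BCT, Theorem 1.9(1)].

Since $R$ is strictly henselian, weakly reductive groups are good. The orbits are open, which settles the case $R=\overline{\mathbb Q}$. Otherwise, lift representatives of the finitely many orbits in the special fibre to points $z_j\in Z(R)$.

*Their orbits cover $Z$.* A section defined over a finite extension $E$ of $\operatorname{Frac}R$ fixes a rational point of the extended Bruhat–Tits building of $H(E)$. After enlarging $E$, this point is a translate of the base point, whose stabilizer is $H(\mathcal O_E)\rtimes\pi$. So the section is conjugate to an integral one. That section lies in the open orbit containing its reduction.

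*Their orbits are disjoint.* Choose $m\in\{2,3\}$ prime to $p$. Let $\pi$ act on $H\wr\mathbb Z/m$ through $(z_i,z_j,\dots,z_j)$. Over an algebraically closed field, the fixed group has a point above the generator of $\mathbb Z/m$ exactly when $z_i$ and $z_j$ are conjugate. The fixed group is good. So conjugacy in the geometric generic fibre implies conjugacy in the special fibre, and then $i=j$. ∎

For a simplicial scheme $X$, let $\Pi X$ be the homotopy limit of the pro-$\ell$ completion of its étale homotopy type [Fr]. We use the following facts, with naturality understood in the $\infty$-category of spaces.

* The functor $\Pi$ inverts isomorphisms on mod $\ell$ étale cohomology.
* There are natural maps $|X(k)|\to\Pi X_k$ and $|X(\mathbb C)^{\rm top}|\to\Pi X_{\mathbb C}$. For $X=BH$ with $H$ good, the second identifies $\Pi X_{\mathbb C}$ with $BH(\mathbb C)^\wedge_\ell$.
* For split reductive $H$, base change from $R$ to $k$ or to $\mathbb C$ is an isomorphism on $H^*_{\text{ét}}(H;\mathbb F_\ell)$ [FP]. The same therefore holds for $BH$ when $H$ is good.

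For good $H$, the zigzag
$$|X(k)|\to\Pi X_k\xrightarrow{\simeq}\Pi X_R\xleftarrow{\simeq}\Pi X_{\mathbb C}\simeq|X(\mathbb C)^{\rm top}|^\wedge_\ell \tag{1}$$
with $X=BH$ defines Friedlander's map $f_H\colon BH(k)\to BH(\mathbb C)^\wedge_\ell$.

If $f_{H^0}$ is homologically $d$-connected, so is $f_H$, by the Hochschild–Serre spectral sequences. If $k=\overline{\mathbb F}_p$, then $f_{H^0}$ is a homology isomorphism [FM, Proposition 2.3].

Now let $X$ be the nerve of the action of $G_I$ on $Z^1(\pi,G_I)$, for $I\in\mathcal S^\pi$. By Lemma 8, it presents the stack $\coprod_jB(G_I^{z_j})$. So (1) applies to $X$, naturally in $I$.

The map $\mathcal Z(K_I)\to\mathcal Z(G_I(\mathbb C)^{\rm top})$ is an equivalence. Indeed, its homotopy fibres are fixed sets of finite groups in the nonpositively curved symmetric space $G_I(\mathbb C)/K_I$. We obtain a natural map
$$\mathcal Z(G_I(k))\longrightarrow\mathcal Z(K_I)^\wedge_\ell, \tag{2}$$
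which is a disjoint union of maps $f_H$ with $H$ good. Its bijection on components is pointed and independent of $\ell$.

Take homotopy colimits of (2) and apply Propositions 4 and 7. This gives a map
$$\coprod_{[z]}B(G(k)^z)\longrightarrow\coprod_{[z']}(BK^{z'})^\wedge_\ell$$
that is bijective on components. It defines the bijection and the maps $f_z$ of Theorem 1.

Homotopy colimits preserve homological $d$-connectivity. Hence:

> $(*)$ If $f_H$ is homologically $d$-connected for every connected reductive $H$, then so is every $f_z$.

Together with [FM], this proves Theorem 1(a). ∎

## 5. Arbitrary algebraically closed fields

Let $H$ be connected reductive, with simple roots $\Delta$, semisimple rank $r=|\Delta|$, and standard Levi subgroups $L_J$. Let $C(H)$ be the mapping cone of $f_H$ on chains, and put $e(H)=H_5C(H)$.

**Proposition 9.** *The map $f_H$ is homologically 4-connected. If $H$ has type $A_2$, then $e(H)=0$. If $r\ge3$, or if $H$ has type $A_1\times A_1$, then $e(H)$ is generated by the images of the groups $e(L_J)$ with $J\subsetneq\Delta$.*

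*Proof.* **Step 1: only the root system matters.** Let $\Phi(H)$ be the homotopy fibre of $f_H$. The target of $f_H$ is simply connected. So $f_H$ is homologically $d$-connected exactly when $\tilde H_i\Phi(H)=0$ for $i<d$. In that case $H_{d+1}C(H)=H_d\Phi(H)$.

For a torus $T$, the map $f_T$ is a homology isomorphism by Kummer theory. Hence $\Phi(T)=BV$ with $V$ abelian and uniquely $\ell$-divisible. The group $V$ is an extension of $T(k)$ by $X_*(T)\otimes\mathbb Z_\ell$.

Let $T\subset H$ and $T_{\rm ad}\subset H_{\rm ad}$ be the maximal tori. The classifying spaces of these four groups form homotopy pullback squares, both for $k$-points and for the completed complex groups. So $\Phi(H)\to\Phi(H_{\rm ad})$ has the same fibre as $BV\to BV_{\rm ad}$.

The cokernel of $V\to V_{\rm ad}$ is an $\ell$-divisible finite $\ell$-group, hence zero. The kernel is uniquely $\ell$-divisible. Thus $\Phi(H)\to\Phi(H_{\rm ad})$ is a homology isomorphism.

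**Step 2: types $A_1$, $A_2$ and $A_1\times A_1$.** Suslin [Su] proved that $H_*(GL(k))\cong H_*(BU)$. By [GKRW],
$$H_d(GL_n(k),GL_{n-1}(k))=0\quad\text{for }d<5n/3;$$
see also [Mi] for the low degrees needed here. So the source and target of $f_{GL_n}$ have the same finite Betti numbers in degrees $\le3$ for $n=2$, and in degrees $\le4$ for $n=3$.

The map $f_{GL_n}$ is onto in all degrees, since $H_*(BT(\mathbb C))\to H_*(BGL_n(\mathbb C))$ is onto. With Step 1, this settles types $A_1$ and $A_2$. Type $A_1\times A_1$ follows from the Künneth formula for $\Phi(PGL_2)^2$.

**Step 3: Steinberg homology.** For $r\ge1$, let $\mathrm{St}_H$ be the reduced homology in degree $r-1$ of the spherical building. We claim that
$$H_0(H(k);\mathrm{St}_H)=H_1(H(k);\mathrm{St}_H)=0. \tag{3}$$

Unipotent radicals are acyclic. So, by the Solomon–Tits theorem, the cofibre of $\operatorname{hocolim}_{J\subsetneq\Delta}BL_J(k)\to BH(k)$ has reduced homology $H_{*-r}(H(k);\mathrm{St}_H)$.

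The corresponding topological cofibre is the Thom space of the adjoint representation on the semisimple part of the compact Lie algebra. This is because the unit sphere of that representation is the homotopy colimit of the flag manifolds. Its reduced homology vanishes below degree $3r$.

For $r=1$, Step 2 shows that these two cofibres have the same homology in degrees $\le2$. This gives (3).

For $r\ge2$, induct on $r$. Tensor the chain complex of the building with $\mathrm{St}_H$, and use $\mathrm{St}_H|_{P_J}\cong\operatorname{Ind}_{L_J}^{P_J}\mathrm{St}_{L_J}$ [Re]. This gives an exact sequence
$$0\to\mathrm{St}_H^{\otimes2}\to D_{r-1}\to\dots\to D_0\to\mathrm{St}_H\to0,\qquad D_i=\bigoplus_{|J|=r-1-i}\operatorname{Ind}_{L_J}^H\mathrm{St}_{L_J}.$$
By induction and Shapiro's lemma, $D_0$ has no homology in degrees $0$ and $1$. So $H_0(H(k);\mathrm{St}_H)=0$, and $H_1(H(k);\mathrm{St}_H)$ embeds in the coinvariants of the image of $D_1$. If $r\ge3$, the coinvariants of $D_1$ already vanish.

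If $r=2$, then $D_1=\mathbb F_\ell[\text{chambers}]\otimes\mathrm{St}_H$ has one-dimensional coinvariants. They are detected by the pairing that sends $c\otimes x$ to the coefficient of $c$ in $x$. It suffices to show that this pairing is nonzero on $\mathrm{St}_H^{\otimes2}$.

We argue as [GKRW] do for $GL_n$. A regular unipotent element $u$ of the standard Borel subgroup lies in no other Borel subgroup. So the standard apartment and its translate by $u$ share exactly one chamber, and their classes pair to $\pm1$. This proves (3).

**Step 4: induction.** Let $Q$ be the cofibre of $\operatorname{hocolim}_{J\subsetneq\Delta}C(L_J)\to C(H)$. The two cofibres of Step 3 give exact sequences
$$\tilde H_i(\text{Thom space})\to H_iQ\to H_{i-1-r}(H(k);\mathrm{St}_H).$$
For $r\ge2$ we have $r+2<3r$. So (3) gives $H_iQ=0$ for $i\le r+2$. By induction on $r$, it follows that $H_iC(H)=0$ for $i\le4$. If $r\ge3$, then also $H_5Q=0$, so $\operatorname{colim}_Je(L_J)\to e(H)$ is onto. ∎

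**Proof of Theorem 1(b) and (c).** Part (b) follows from Proposition 9 and $(*)$.

For (c), the fifth homology group of the mapping cone is $\operatorname{colim}_{I\in\mathcal S}e(G_I)$. Every spherical pair has type $A_2$ or $A_1\times A_1$. So Proposition 9 shows that this colimit is generated by the groups $e(G_{\{i\}})$. Each $i$ lies in a pair $\{i,j\}$ of type $A_2$, and $e(G_{\{i,j\}})=0$. Hence the colimit is zero. ∎

## 6. Proof of Theorem 2

Let $k=\overline{\mathbb F}_p$. We first show that $G(k)$ is acyclic with coefficients in $\mathbb Q$ and in $\mathbb F_p$.

The group $G(k)$ acts on the contractible complex $|\mathcal P|$. By (B2) and the midpoint retraction, the orbit space is
$$(\Sigma\times\Sigma)/W\simeq\Sigma/W=|\mathcal S|\simeq *.$$
So it suffices to prove that each stabilizer $H_a(k)$ is acyclic. This group is the directed union of the finite groups $H_a(\mathbb F_q)$, with $q=p^f$, which settles the rational case.

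For $\mathbb F_p$ we use Quillen's weight argument [Qu]. The group $V_a(\mathbb F_q)$ of §2 is a Sylow $p$-subgroup of $H_a(\mathbb F_q)$. Hence $H^i(H_a(\mathbb F_q);k)$ embeds in the $T(\mathbb F_q)$-invariants of $H^i(V_a(\mathbb F_q);k)$.

The simple roots are linearly independent. So there is a cocharacter $\lambda$ whose values on the finitely many roots of $V_a$ lie in $\{1,\dots,M\}$ for some $M$. Let $\mathbb F_q^\times$ act through $\lambda$.

For $j>0$, each weight of the scaling action on $H^j(\mathbb F_q;k)$ is minus a sum of between $1$ and $j$ powers of $p$. By the central series of $V_a$, each weight on $H^i(V_a(\mathbb F_q);k)$, for $i>0$, is minus a sum of between $1$ and $iM$ powers of $p$. A positive multiple of $p^f-1$ is not a sum of fewer than $f(p-1)$ powers of $p$. So there are no invariants once $f(p-1)>iM$. Passing to the colimit in homology proves that $H_a(k)$ is $\mathbb F_p$-acyclic.

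Now let $F=\operatorname{hofib}(BK\to BK_{(p)})$. Since $BK$ is simply connected, $F$ is connected and nilpotent. Its homotopy groups are torsion of order prime to $p$, so it is $\mathbb Q$-acyclic and $\mathbb F_p$-acyclic. The map $F\to BK$ is a mod $\ell$ homology isomorphism for $\ell\neq p$.

The arithmetic square [BK] therefore identifies $F$ with the fibre of the rationalization map of
$$P=\prod_{\ell\ne p}BK^\wedge_\ell.$$
Theorem 1(a) gives a map $BG(k)\to P$. Its composite to the simply connected rational space $P_{\mathbb Q}$ is null, because $BG(k)$ is rationally acyclic. So the map lifts to $F$.

The lift is a homology isomorphism with coefficients in every prime field, hence integrally. The formula for $H_n$ follows from the coefficient sequence $\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z$. ∎

## 7. Proof of Theorem 3

Here $W=\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle$. Let $T$ now be the compact maximal torus, and put $\Lambda=\pi_1T$. The Cartan matrix is nonsingular, so the simple coroots form a basis of $\Lambda$. Modulo $\ell$, the reflection $s_i$ negates the $i$th basis vector and fixes the other two.

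**A model for $BK^\wedge_\ell$.** Let $N_i$ be the normalizer of $T$ in $K_{\{i\}}$. The standard lift of $s_i$, of order 4, gives homomorphisms under $T$:
$$T\rtimes\mathbb Z/2\leftarrow T\rtimes\mathbb Z/4\to N_i\to K_{\{i\}}.$$
On classifying spaces their fibres are $B\mathbb Z/2$, $B\mathbb Z/2$ and $\mathbb{RP}^2$, which are acyclic since $\ell$ is odd. Gluing along $BT$ and using Proposition 7, we get
$$BK^\wedge_\ell\simeq Y^\wedge_\ell\ \text{ under }BT,\qquad Y=K(\Lambda,2)_{hW}.$$

Let $\widehat W=\lim Q_m$ be the profinite completion of $W$. Choose the finite quotients $Q_m$ so that $Q_m$ acts on $\Lambda/\ell^m$, and put $Y_m=K(\Lambda/\ell^m,2)_{hQ_m}$.

The group $W$ is virtually free, so $W$ and $\widehat W$ have the same cohomology with finite coefficients. For $\mathbb F_\ell$-modules this cohomology vanishes above degree 1. Also $\operatorname{colim}H^*(K(\Lambda/\ell^m,2))=H^*(BT)$. The Serre spectral sequences give
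$$\operatorname{colim}H^*(Y_m)\cong H^*(Y),\qquad \operatorname{colim}H^7(Y_m)=H^1(\widehat W;H^6(BT)). \tag{4}$$

All these homology groups are finite in each degree, so $Y\to\{Y_m\}$ is a pro-isomorphism on homology. It thus induces a weak pro-equivalence on each stage of the Bousfield–Kan completion tower [BK, Chapter III]. All the spaces have $H_1=0$, so their Bousfield–Kan completions are their localizations. Taking limits gives an equivalence
$$\iota\colon Y^\wedge_\ell\to\operatorname{holim}\,(Y_m)^\wedge_\ell.$$

**A non-congruence class.** Write $H^*(BT)=\mathbb F_\ell[x_1,x_2,x_3]$. The monomial $x_1x_2x_3$ spans a $W$-summand of $H^6(BT)$, on which $W$ acts by the sign character $\chi$. Define a cocycle $u\colon W\to\mathbb F_\ell(\chi)$ by
$$u(s_1)=1,\qquad u(s_2)=u(s_3)=0.$$
A coboundary takes equal values on the three generators, so $[u]\ne0$. Extend $u$ continuously to $\widehat W$.

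Let $\rho\colon\widehat W\to GL_3(\mathbb Z_\ell)$ be the reflection representation. We claim that the homomorphism $u|_{\ker\rho}$ is nonzero.

Suppose not. Then $u$ descends to $\Gamma=\operatorname{im}\rho$. Let $\Gamma_m\subset\Gamma$ be the congruence subgroup of level $\ell^m$. Since $[\Gamma:\Gamma_1]=8$ is prime to $\ell$, the restriction of $u$ to $\Gamma_1$ is nonzero. By continuity, there is a largest $m$ with $u|_{\Gamma_m}\ne0$. Then $\mathbb F_\ell(\chi)$ is a quotient of the conjugation module
$$\Gamma_m/\Gamma_{m+1}\subset M_3(\mathbb F_\ell).$$
But $\rho(s_1s_2s_3)\equiv-1\pmod\ell$ acts trivially on this module, while $\chi(s_1s_2s_3)=-1$. This contradiction proves the claim.

**The self-map.** Choose $g\in\ker\rho$ with $u(g)=-\tfrac12$. Define $\phi\colon W\to\widehat W$ by
$$\phi(s_1)=gs_1g^{-1},\qquad\phi(s_2)=s_2,\qquad\phi(s_3)=s_3.$$
We have $u(gs_1g^{-1})=2u(g)+1=0$, so $u\phi=0$.

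Since $\rho\phi=\rho|_W$, the homomorphism $\phi$ induces compatible maps $Y\to Y_m$. They agree with the canonical maps on the fibre $BT$. Let $\phi_*\colon Y^\wedge_\ell\to\operatorname{holim}(Y_m)^\wedge_\ell$ be the resulting map, and put $\Theta=\iota^{-1}\phi_*$.

Then $\Theta$ restricts to the standard map on $BT$. By (4) and naturality of the Serre spectral sequence, $\Theta^*$ sends the nonzero class $[u]\in H^7(Y)$ to $[u\phi]=0$. ∎
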